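# Class rank and the limits of strategy-proof stable matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** When students care about their classmates, a stable and strategy-proof mechanism is known to exist if classmates only break ties between assignments to the same school. We determine what is possible when students trade off schools against classmates. Three conditions on each school are sufficient for such a mechanism to exist, and they are necessary in the maximal-domain sense. The mechanism is then unique. The conditions exclude every trade-off based only on classmates' attributes, such as mean score, gender composition or class size. Among anonymous domains, the only trade-off they allow is a concern for class rank. A school with $q$ seats has exactly $2^{q-1}$ maximal anonymous domains, one for each division of its seats into consecutive streams. School-lexicographic preferences over colleagues are the case of a single stream.

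## 1. Introduction

The student-proposing deferred acceptance mechanism (DA) of Gale and Shapley (1962) is the only stable and strategy-proof way to assign school seats (Dubins and Freedman, 1981; Roth, 1982; Alcalde and Barberà, 1994). This result assumes that students do not care who else attends their school. In practice they do. For example, Cox, Fonseca and Pakzad-Hurson (2021) find that college applicants respond to their ability relative to their prospective peers.

Duque-Rosas, Pereyra and Torres-Martínez (2024), henceforth DPT, show that DA is *locally non-bossy*: no report gives a student the same school with different classmates. They deduce that DA remains stable and strategy-proof under *school-lexicographic preferences over colleagues*. On that domain, however, classmates never reverse a comparison between two schools. No student prefers leading the class at one school to attending a second school, and the second school to trailing the class at the first.

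In this paper we ask which preferences over colleagues are compatible with stability and strategy-proofness once such trade-offs are allowed.

We first give a general answer (Theorem 1). Suppose that each applicant to a school names the groups of classmates she would accept there. We require three things:

- These demands determine a unique class.
- A new applicant never draws someone else in.
- If a newcomer displaces the same student whether or not $i$ is present, then $i$ is indifferent to the exchange.

If every school satisfies these conditions, a version of DA is the only stable and strategy-proof mechanism. If a school violates one, adding one single-seat school yields a market with no such mechanism.

Secondly, we find which classmates can matter. If the same preferences are available to students with the same attributes, a trade-off can involve only classmates of higher priority, and only negatively (Theorem 2). Hence, when trade-offs depend only on classmates' attributes, the domain of DPT is the unique maximal one (Corollary 1).

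Thirdly, we list all maximal anonymous domains (Theorem 3). Divide the seats of a school into consecutive *streams*, filled in priority order. Students may rank school–stream pairs in any way that puts a school's earlier streams first. Subject to that ranking, they may have arbitrary preferences over the members of their own stream. Each division gives a maximal domain, and there are no others.

For a clearinghouse, this means that it can ask students how far down a class they are willing to be, at no cost in stability or incentives. It cannot do the same for the composition of the class.

**Related literature.** Work on preferences over colleagues has mostly concerned existence (Dutta and Massó, 1997; Echenique and Yenmez, 2007; Pycia, 2012; Leshno, 2022; Pycia and Yenmez, 2023). Copland (2023) proves existence under class-size preferences. Siialov and Suzdaltsev (2026) do so under aligned preferences over size and rank. Phan, Tierney and Zhou (2024) obtain an incentive compatible mechanism with crowding, for a price-taking equilibrium rather than pairwise stability. The closest results are those of DPT. Their local non-bossiness theorem and their existence and uniqueness results under preferences over colleagues are the single-stream case of ours.

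Maximal-domain results for *schools'* preferences appear in Hatfield and Milgrom (2005), Hatfield and Kojima (2008), and Hatfield, Kominers and Westkamp (2021). We adapt the rural hospitals argument and the auxiliary single-seat school from this work. Our last manipulation in Appendix A follows the pattern of Duque and Torres-Martínez (2023) and of Example 2 in DPT. Our use of twins in Section 4 resembles the density assumption that Doğan and Erdil (2026) impose on firms.

When students care about rank and nothing else, the market reduces to the familiar one-to-one market of individual seats (Roth and Sotomayor, 1990; cf. Kominers and Sönmez, 2016). Similar costs appear in priority-based routing (Farzad, Olver and Vetta, 2008). That case is easy. What is new is that rank is the only anonymous possibility, and exactly how it combines with tastes for classmates.

Section 2 presents the model, and Sections 3–5 contain the three theorems. Section 6 concludes. The remaining proofs are in the appendices.

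## 2. Model

There are finite sets $N$ of students and $S$ of schools. School $s$ has a capacity $q_s\ge1$ and a strict priority order $\succ_s$. Student $j$ is *above* $i$ at $s$ if $j\succ_s i$. Let $\mathrm{Ch}_s(X)$ be the $\min\{q_s,|X|\}$ highest students in $X$. We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$.

A **peer group** of $i$ at $s$ is a set $B\subseteq N-i$ with $|B|<q_s$. An **outcome** for $i$ is a pair $(s,B)$ or the outside option $s_0$. A matching $\mu$ assigns disjoint classes $\mu(s)$ of size at most $q_s$. It gives $i$ the outcome $(s,\mu(s)-i)$ if $i\in\mu(s)$, and $s_0$ if she is in no class.

**Definition 1.** A **taste** of $i$ at $s$ is a pair $(\succsim,\mathcal U)$. Here $\succsim$ is a complete and transitive relation on her peer groups. The family $\mathcal U$ consists of upper sets of $\succsim$, called **thresholds**, and includes $\emptyset$ and the set $\top$ of all peer groups. A **domain** at $s$ gives each student a non-empty set $T_{i,s}$ of tastes.

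Thresholds are the places at which other alternatives may interrupt the ranking $\succsim$. Formally, a complete and transitive preference of $i$ over outcomes is **admissible** if, for every school $s$, there is $(\succsim,\mathcal U)\in T_{i,s}$ such that:

- outcomes at $s$ are ranked by $\succsim$;
- for every outcome $o$ not at $s$, including $s_0$, no outcome at $s$ is indifferent to $o$, and $\{B:(s,B)\text{ is preferred to }o\}\in\mathcal U$.

We call $\emptyset$ and $\top$ **trivial**. Allowing every $\succsim$ but only trivial thresholds gives school-lexicographic preferences over colleagues. Allowing all upper sets as well gives arbitrary trade-offs. A *threshold of $i$* at $s$ is a threshold of any of her tastes there.

A matching is **stable** if nobody prefers $s_0$ to her outcome and no pair blocks it. A pair $(i,s)$ with $i\notin\mu(s)$ **blocks** if $i\in \mathrm{Ch}_s(\mu(s)+i)$ and $i$ prefers $(s,\mathrm{Ch}_s(\mu(s)+i)-i)$ to her outcome.

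A mechanism maps admissible profiles to matchings. It is **stable** if it always selects a stable matching. It is **strategy-proof** if no admissible misreport ever gives a student a strictly better outcome.

**Definition 2.** A school $s$, with its capacity, priority order and domain, is **safe** if, for every priority order of a single-seat school $t$, the market $\{s,t\}$ has a stable and strategy-proof mechanism.

## 3. Stability and strategy-proofness with trade-offs

Fix a school and drop its index. A **threshold profile** $u=(u_i)_{i\in N}$ specifies one threshold for each student, where $u_i=\emptyset$ means that $i$ does not apply. Let $u^{-j}$ be $u$ with $u_j$ replaced by $\emptyset$. Write $v\le u$ if $v_i\subseteq u_i$ for all $i$.

Student $i$ **joins** $X\subseteq N-i$ if $i\in\mathrm{Ch}(X+i)$ and $\mathrm{Ch}(X+i)-i\in u_i$. A set $A$ is a **settled class** for $u$ if, for all $i$,
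$$i\in A\iff i\text{ joins }A-i.$$

Consider the following conditions, each required for every $u$.

- **(U) Uniqueness.** There is exactly one settled class, denoted $K(u)$.
- **(S) Substitutability.** $K(u)-j\subseteq K(u^{-j})$ for all $j$.
- **(N) No side effects.** Let $i,j,k$ be distinct, with $i,k\in K(u^{-j})$ and $k\notin K(u^{-i})$. Then $i\in K(u)$, and every taste of $i$ is indifferent between $K(u^{-j})-i$ and $K(u)-i$.

In (N), students $i$ and $k$ are both in the class before $j$ applies, and $j$ would push $k$ out even without $i$. The condition says that the arrival of $j$ does not affect $i$'s welfare.

**Theorem 1.** *A school is safe if and only if it satisfies (U), (S) and (N). In every market whose schools all satisfy these conditions, the mechanism DA below is the only stable and strategy-proof mechanism.*

To see the idea, note that a student can affect others by applying somewhere that will eventually reject her. This starts a cycle of displacements. Some cycles would also be started by her own arrival at her final school, so she has no control over them. The others produce exchanges there that would happen without her, and (N) makes her indifferent to those.

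We prove sufficiency and uniqueness here. Necessity is proved in Appendix A.

**Lemma 1.** *Assume (U).*

*(a) Let $v$ differ from $u$ only in coordinate $i$. Then $K(v)=K(u)$ if either $i\in K(u)$ and $K(u)-i\in v_i$, or $i\notin K(u)$ and $v_i\subseteq u_i$. Consequently, if $v$ is obtained by shrinking $u_j$ alone, then $K(v)=K(u)$ when $j\in K(v)$, and $K(v)=K(u^{-j})$ otherwise.*

*Assume also (S) and (N), and let $v\le u$.*

*(b) If $v_i=u_i$ and $i\in K(u)$, then $i\in K(v)$.*

*(c) $|K(u^{-j})\setminus K(u)|\le1$ for every $j$, and $|K(v)|\le|K(u)|$.*

*Proof.* (a) In both cases $K(u)$ is settled for $v$. The consequence follows by applying this at $v$.

(b) Shrink one coordinate at a time, and use (a) and (S).

(c) Suppose that distinct $i,k$ lie in $K(u^{-j})\setminus K(u)$. By (a), $K(u^{-i})=K(u)$, which excludes $k$. Then (N) gives $i\in K(u)$, a contradiction. Thus either $j\notin K(u)$ and the class is unchanged, or $j$ enters and at most one student leaves. Hence $|K(u^{-j})|\le |K(u)|$. Now shrink one coordinate at a time. ∎

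Assume that all schools satisfy the three conditions. Order the outcomes that $i$ prefers to $s_0$ from best to worst, and cut them into maximal runs at one school. These are her **tiers** $1,\dots,m_i$, and they form her **list**. Let tier $m_i+1$ be $\{s_0\}$.

Stability depends only on lists. Every truncation of a list comes from an admissible preference. So does the one-tier list $(s,V)$, for any non-empty threshold $V$ at $s$.

Let $u_i^s(\ell)$ be the set of $B$ such that $(s,B)$ lies in one of the first $\ell$ tiers of $i$. This is a threshold. A **state** $p$ specifies a current tier $p_i$ for each student. It determines profiles $u^s(p)=(u_i^s(p_i))_{i\in N}$ and classes $K_s(u^s(p))$.

Tier $\ell$ of $i$, at school $s$, is **closed** at $p$ if $i\notin K_s(u_i^s(\ell),u^s_{-i}(p))$. Tier $m_i+1$ is never closed. By Lemma 1(b), *a closed tier stays closed when other students' thresholds grow*. A student is **held** if her current tier is not closed. A state is **sound** if every student's earlier tiers are closed.

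> **Deferred acceptance (DA).** Start with every student at her first tier. While some student is not held, move one such student to her next tier. When everyone is held, assign the classes $K_s(u^s(p))$.

At a sound state, if $i\in K_s(u^s(p))$, then her outcome in that class lies in tier $p_i$. Indeed, it lies in some tier $\ell\le p_i$, and Lemma 1(a) shows that this tier is not closed. In particular, the classes at a sound state are disjoint.

**Lemma 2.**

*(a) Stable matchings correspond one-to-one to sound states at which everyone is held. The state records the tier of each student's outcome, and $\mu(s)=K_s(u^s(p))$.*

*(b) DA ends at such a state. This state is coordinatewise below every state at which everyone is held, so it does not depend on the order of moves.*

*(c) All stable matchings assign the same students, and the same number of students to each school.*

*Proof.* (a) At a sound state with everyone held, the classes form a matching that gives each student an outcome in her current tier. A student blocking with $s$ would join its class, so the matching is stable.

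Conversely, let $\mu$ be stable and let $p$ record its tiers. Each $\mu(s)$ is settled for $u^s(p)$, so everyone is held. Suppose that a tier $\ell<p_i$ at $s$ were not closed. Enlarging $i$'s threshold from $u_i^s(\ell)$ to $u_i^s(p_i)$ would leave the class unchanged, by Lemma 1(a). Her outcome under $\mu$ would then lie in her first $\ell$ tiers, which is false.

(b) Every state reached is sound, since closed tiers stay closed. Let everyone be held at $p'$. If $p\le p'$ and $p_i=p'_i$, then $i$ is held at $p$. So the algorithm never passes $p'$.

(c) By (b), every student assigned in a stable matching is assigned by DA. By Lemma 1(c), no class is larger under DA. Counting gives both equalities. ∎

The next lemma extends local non-bossiness to this setting.

**Lemma 3.** *Fix the other students' reports. Suppose that DA gives $i$ the outcome $(s,B)$ under a list $L$. Then it gives her an outcome $(s,B^*)$ under the list $L^*=(s,\top)$, and every taste in $T_{i,s}$ is indifferent between $B$ and $B^*$.*

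*Proof.* Let $\ell$ be her final tier under $L$, and let $L^0$ consist of her first $\ell-1$ tiers. Denote the DA matchings under $L,L^*,L^0$ by $\mu,\mu^*,\mu^0$. Denote the final states of the *other* students by $x,x^*,x^0$.

The matching $\mu$ is stable under $L^*$. By Lemma 2, $x^*\le x$, student $i$ attends $s$ in $\mu^*$, and $|\mu^*(s)|=|\mu(s)|$.

A run under $L$, stopped when $i$ reaches tier $\ell$, is the beginning of a run under $L^0$. So $i$ is unassigned in $\mu^0$, and $\mu^0$ is also stable when her list is empty. Her thresholds under $L^0$ never exceed her final thresholds under $L$. The argument for Lemma 2(b) therefore gives $x^0\le x$.

**Step 1: $x$ is the coordinatewise maximum $z$ of $x^0$ and $x^*$.**

We know that $z\le x$. Under $L^*$, the state $(1,z)$ is sound. Indeed, each earlier tier of another student is closed either at $(1,x^*)$, or at $x^0$ with $i$ applying nowhere.

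Since $z\ge x^*$, the number of students whose current tier is at a school is at most the number assigned in $\mu^*$. By Lemma 1(c), the classes at $(1,z)$ contain at least that many students in total. These classes are disjoint and consist of such students. Hence everyone is held.

Now consider the state $(\ell,z)$ under $L$. The earlier tiers of $i$ are closed at $x^0$, and so at $z$. Her tier $\ell$ is not closed at $x$, and so not at $z$. By Lemma 1(a), the classes are the same as at $(1,z)$ under $L^*$. Everyone is held, and Lemma 2(b) gives $x\le z$.

**Step 2: the student displaced by $i$ does not change.**

Let $a\le b$ be the other students' thresholds at $s$ in $x^*$ and $x$. For profiles $c$ with $c_j\in\{a_j,b_j\}$ for all $j\neq i$, put
$$K^+(c)=K_s(\top,c),\qquad K^-(c)=K_s(\emptyset,c).$$
Then $K^+(a)=\mu^*(s)$ and $K^+(b)=\mu(s)$. By Lemma 1, all the classes $K^+(c)$ contain $i$ and have the same size $n$. Moreover, $K^+(c)-i\subseteq K^-(c)$, and $K^-(c)\setminus K^+(c)$ has at most one member. We say that $i$ *displaces* this member at $c$.

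We claim that a student displaced at some $c$ belongs to no class $K^+(c')$. If someone is displaced at $c$, then $|K^-(b)|\ge|K^-(c)|=n$. So some student $m$ is displaced at $b$.

Let $\lambda\le x_m$ be the last tier of $m$ at $s$ that she has reached, so that $b_m=u_m^s(\lambda)$. Since $m\notin\mu(s)$, we have $\lambda<x_m$. If $\lambda<x^0_m$, this tier would be closed with $i$ absent, contradicting $m\in K^-(b)$. Step 1 therefore gives $\lambda<x^*_m$.

It follows that $a_m=b_m$ and $m\notin K^+(a)$. By Lemma 1(b), $m\in K^-(c')\setminus K^+(c')$ for every $c'$. So $m$ is the only student ever displaced, which proves the claim.

**Step 3: indifference.**

Move from $a$ to $b$ one coordinate at a time. Suppose that enlarging $j$'s threshold takes $c$ to $c'$ and changes the class. Put $u=(\top,c')$. By Lemma 1(a), $K^+(c)=K_s(u^{-j})$.

As the size is constant, some $k\notin\{i,j\}$ lies in $K^+(c)\setminus K^+(c')$. By Step 2, $k\notin K^-(c')=K_s(u^{-i})$. Condition (N) makes $i$ indifferent between her peers in $K^+(c)$ and in $K^+(c')$. Transitivity completes the proof. ∎

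*Proof of Theorem 1 (sufficiency and uniqueness).* DA is stable by Lemma 2. Suppose that a misreport benefits $i$, giving her $(s,B)$ in a matching $\mu'$. By Lemma 3, this outcome cannot be at the school she gets by reporting truthfully. So it lies in a true tier $\lambda$ before her truthful tier.

Put $V=u_i^s(\lambda)$. The matching $\mu'$ is stable under the list $(s,V)$, and it assigns $i$. If she instead truncates her true list after tier $\lambda$, DA leaves her unassigned. That matching is also stable under $(s,V)$. This contradicts Lemma 2(c), so DA is strategy-proof.

For uniqueness we follow Alcalde and Barberà (1994). If a stable mechanism differs from DA at some profile, Lemma 2 shows that it gives some $i$ a later tier than DA does. Let her truncate her list after her DA tier. The DA matching remains stable, so by Lemma 2(c) the mechanism must assign her. She gains.

Finally, a single-seat school satisfies the three conditions, since its class is its highest applicant and (N) is vacuous. Hence every school satisfying them is safe. ∎

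**Remark 1.** DPT also let an unassigned student care about who else is unassigned. This changes nothing. If $i$ is unassigned under two reports, both DA matchings are stable when her list is empty, and Lemma 2(c) applies.

## 4. Which classmates can be traded off

Fix a school with capacity $q$. Given a threshold $U$ of student $k$, say that $j$ **repels** $k$ at $X$ if $j,k\notin X$, $|X|\le q-2$, $X\in U$ and $X+j\notin U$.

**Lemma 4.** *At a safe school, fix a threshold for each of the distinct students $i,j,k$.*

*(a) A student who joins a set joins all its subsets.*

*(b) Students $i$ and $j$ do not repel each other at the same $X$.*

*(c) If $j$ repels both $i$ and $k$ at $X$, then one of $i,k$ repels the other at $X$.*

*(d) If $j$ repels $k$ at $X$, $i\notin X$, and $i$'s threshold contains $X+j$, then it contains $X+k$.*

*Proof.* Part (a) is Step 1 of Appendix A. For the rest, give the members of $X$ the threshold $\top$ and give unnamed students $\emptyset$. In (c) and (d), also give $j$ the threshold $\top$.

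If (b) fails, both $X+i$ and $X+j$ are settled, contrary to (U).

If (c) fails, the class is $X+i+k$ without $j$ and $X+j$ with her, contrary to Lemma 1(c).

If (d) fails, the class is $X+k$ without $j$. With $j$ it is $X+j+i$, since by (a) student $k$ does not join this set. This contradicts (S). ∎

To express that a domain does not single out individuals, we take an infinite set $\Omega$ of potential students, ordered by priority. Tastes are defined on all peer groups in $\Omega$. A domain is **safe** if its restriction to every finite population is safe.

Let $\Gamma$ be a group of priority-preserving bijections of $\Omega$. A domain is **invariant** if every $\pi\in\Gamma$ carries the tastes of $i$ to tastes of $\pi(i)$. A **twin** of $i$ over a finite set $X\not\ni i$ is a student $\pi(i)\ne i$, where $\pi\in\Gamma$ fixes each member of $X$. A twin compares with each member of $X$ as $i$ does. We assume that twins always exist. Using $\pi^{-1}$, there are then twins both above and below $i$.

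**Example 1.** Identify students with rational lottery numbers. Each student has a vector of attributes, including a test score. There are countably many vectors, each carried by a dense set of numbers. Priority follows the score, with ties broken by lottery.

Let $\Gamma$ be the increasing bijections of $\mathbb Q$ that preserve attributes. Twins exist by the usual back-and-forth construction. Invariance says only that lottery numbers matter through their order. ◻

**Theorem 2.** *Let $U$ be a threshold of $i$ in a safe invariant domain.*

*(a) Every subset of a member of $U$ belongs to $U$.*

*(b) A peer group $B$ belongs to $U$ if and only if $\{j\in B:j\succ i\}$ does.*

*(c) If $j$ repels $i$ at $X$, so does every twin of $i$ over $X+j$ who is above $i$.*

Thus classmates can only make a school less attractive relative to other alternatives, and only those of higher priority can do so. Whenever someone would drive a student away, so would a slightly stronger copy of herself.

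*Proof.* Part (a) follows from Lemma 4(a).

(b) We first show that any $B\in U$ with $|B|\le q-2$ can be enlarged within $U$ by a twin of $i$ over any given finite set containing $B$ but not $i$. Let $\pi$ fix that set pointwise, with $x=\pi(i)\ne i$, and put $x'=\pi^{-1}(i)$.

Suppose that neither $B+x$ nor $B+x'$ lies in $U$. The threshold $\pi U$ of $x$ contains $B$ but not $\pi(B+x')=B+i$. So $i$ and $x$ repel each other at $B$, contrary to Lemma 4(b).

Now let $M$ be an inclusion-minimal peer group outside $U$, and suppose that its lowest member $y$ is below $i$. Starting from $M-y\in U$, repeatedly add a twin of $i$ over the current group and $y$. We reach some $B\in U$ of size $q-1$, all of whose members are above $y$.

Then $\mathrm{Ch}(B+y+i)=B+i$, so $i$ joins $B+y$. By Lemma 4(a) she joins $M$, a contradiction. Every minimal group outside $U$ therefore lies above $i$. Together with (a), this proves (b).

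(c) Let $z=\pi(i)$ be such a twin. Under the thresholds $U$ and $\pi U$, student $j$ repels both $i$ and $z$ at $X$. By (b), $i$ does not repel $z$. By Lemma 4(c), $z$ repels $i$. ∎

**Corollary 1.** *In Example 1, consider an invariant domain whose thresholds depend only on the multiset of classmates' attributes. It is safe if and only if all its thresholds are trivial, that is, preferences are school-lexicographic.*

*Proof.* Under a non-trivial threshold of $i$, some $j$ repels $i$ at some $X$. By Theorem 2, a twin over $X+j$ repels her if the twin is above her, but not if the twin is below her. The two twins have the same attributes, a contradiction. Sufficiency is the single-stream case of Corollary 2 below. ∎

## 5. A characterization of the maximal anonymous domains

Let $\Omega=\mathbb Q$, ordered by priority, and let $\Gamma$ contain all increasing bijections. We call an invariant domain **anonymous**. Individual tastes may still refer to particular classmates. The requirement is only that the *set* of admissible tastes survives any relabeling that preserves priorities.

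A student's **rank** in a class is one plus the number of classmates above her. For $0\le r\le q$, let
$$W_i(r)=\{B:\text{fewer than }r\text{ members of }B\text{ are above }i\}.$$
Thus $W_i(0)=\emptyset$ and $W_i(q)=\top$.

Given a set of **cuts** $C\subseteq\{1,\dots,q-1\}$, list $C\cup\{0,q\}$ as $0=r_0<r_1<\dots<r_d=q$. **Stream** $h$ of a class $A$ consists of its members with ranks $r_{h-1}+1,\dots,r_h$. The stream is **complete** if $|A|\ge r_h$.

Two classes containing $i$ are **$C$-equivalent** for her if:

- they have the same size;
- they place $i$ in the same stream, and that stream has the same members;
- each incomplete stream has the same members in both.

**Definition 3.** The **stream domain** $T^C$ gives each student $i$ all the tastes that are indifferent between $C$-equivalent classes and whose thresholds are among $W_i(r_0),\dots,W_i(r_d)$.

With no cuts, this is the domain of school-lexicographic preferences over colleagues. With all cuts, students can trade off every rank against other schools.

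**Theorem 3.** *An anonymous domain at a school with $q$ seats is safe if and only if it is contained in $T^C$ for some $C\subseteq\{1,\dots,q-1\}$. No stream domain contains another. Hence there are exactly $2^{q-1}$ maximal safe anonymous domains.*

The proof is in Appendix B. Its sufficiency part applies to any finite population and priority order, so Theorem 1 gives the following.

**Corollary 2.** *Suppose that each school has a stream domain, with its own cuts and priority order. Then DA is the only stable and strategy-proof mechanism.*

The next example shows why each new cut comes at a price.

**Example 2.** Let $q=2$ and $j\succ k\succ i$. Suppose that $k$ will attend only if she ranks first, while $i$ and $j$ accept any class. Before $j$ applies, the class is $\{k,i\}$. Afterwards it is $\{j,i\}$, and $j$ would have pushed out $k$ without $i$ as well. By (N), student $i$ must be indifferent between $j$ and $k$. Students can be allowed to trade off rank, or to care who their classmate is, but not both. ◻

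**Remark 2.** Some authors let a blocking student replace *any* student below her (see Siialov and Suzdaltsev, 2026). This strengthens stability, so our necessity results still apply. The two notions coincide when thresholds depend only on higher-priority classmates. Theorems 2 and 3 and both corollaries therefore hold under either notion.

## 6. Concluding remarks

We have characterized the domains of preferences over colleagues that guarantee a stable and strategy-proof mechanism. The school-lexicographic domain is maximal, and it is the only maximal domain when trade-offs depend on attributes alone. Among anonymous domains it is one of $2^{q-1}$. All the others allow real trade-offs between schools and classmates, always through class rank.

Theorem 1 also decides any domain that mixes attributes with priority comparisons, and Theorem 2 sharply restricts such domains. We have not obtained an explicit list of the maximal ones in that case.

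## Appendix A. Proof of Theorem 1: necessity

Let $s$ be safe, and fix a threshold profile $u$. In the market $\{s,t\}$ we use three types of admissible preference, listed from the top:

- **type $s$:** the outcomes at $s$ in $u_i$, then $s_0$;
- **type $st$:** the outcomes at $s$ in $u_i$, then $t$, then $s_0$;
- **type $ts$:** $t$, then the outcomes at $s$ in $u_i$, then $s_0$.

Students have type $s$ unless stated otherwise. In a stable matching, the class at $s$ is settled for $u^{-z}$ if $t$ is occupied by a student $z$ of type $ts$. Otherwise it is settled for $u$. In particular, giving everyone type $s$ shows that a settled class exists.

**Step 1: no attraction.** We claim that

> (∗) for $i\ne j$, student $i$ cannot belong to every settled class for $u$ and to no settled class for $u^{-j}$.

Otherwise give $i$ type $st$ and $j$ type $ts$, with $i\succ_t j$. If $t$ is empty, $j$ blocks with it. If $j$ occupies $t$, then $i$ is unassigned and blocks with $t$. If $i$ occupies $t$, she must also be in the class at $s$. So there is no stable matching, which proves (∗).

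Suppose that the members of $X\subseteq N-i$ have threshold $\top$, and that nobody else but $i$ applies. A settled class equals $\mathrm{Ch}(X+i)$ if it contains $i$, and $\mathrm{Ch}(X)$ otherwise. Since $\mathrm{Ch}(\mathrm{Ch}(X)+i)=\mathrm{Ch}(X+i)$, it contains $i$ exactly when she joins $X$.

By (∗), a student who joins $X+j$ therefore joins $X$. So a student who joins a set joins all its subsets.

**Step 2: (U) and (S).** Among the profiles with several settled classes, choose $u$ with the fewest non-trivial thresholds. Let $A$ be the class that a stable and strategy-proof mechanism selects when everyone has type $s$. Let $A'\ne A$ be another settled class.

Suppose that some $i\in A'\setminus A$ has a non-trivial threshold. If she reports $\top$ instead, $A'$ remains settled, and by minimality it is the only settled class. She then obtains an outcome in $u_i$ rather than $s_0$, contradicting strategy-proofness.

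So every member of $A'\setminus A$ has threshold $\top$ and does not join $A$. This gives $\mathrm{Ch}(A\cup A')=A$. Each $k\in A$ thus joins $(A\cup A')-k$. By Step 1 she joins $A'-k$, so $k\in A'$. Hence $A\subseteq A'$, and $A=\mathrm{Ch}(A')=A'$, a contradiction.

This proves (U). Condition (S) now follows from (∗).

**Step 3: (N).** Let $i,k\in K(u^{-j})$ and $k\notin K(u^{-i})$. Set $k\succ_t i\succ_t j$, give $k$ type $st$, and give $j$ type $ts$. Fix a stable and strategy-proof mechanism.

*If $i$ has type $s$, the class at $s$ is $K(u^{-j})$.* School $t$ must be occupied by $j$ or $k$. If $k$ occupies it, she can report type $s$. This forces $j$ into $t$ and gives $k$ a seat in $K(u^{-j})$, which she prefers. So $j$ occupies $t$.

*If $i$ has type $ts$, the class at $s$ is $K(u)$.* If $t$ is empty or occupied by $j$, then $i$ blocks with it. If $i$ occupies it, the class at $s$ is $K(u^{-i})$, so $k$ is unassigned and blocks with $t$. Hence $k$ occupies $t$.

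If $i\notin K(u)$, then $i$ is unassigned with type $ts$ and gains by reporting type $s$. So $i\in K(u)$.

By Lemma 1(a), replacing $u_i$ by $\top$ now changes none of the three classes. We may therefore give $i$ any of her tastes in both profiles. Strategy-proofness, applied in both directions, makes her indifferent between $K(u^{-j})-i$ and $K(u)-i$. ∎

## Appendix B. Proof of Theorem 3

When a student's threshold is $W_i(r)$, call $r$ her **limit**, denoted $r(i)$. She joins a set exactly when fewer than $r(i)$ of its members are above her.

**Step 1: stream domains are safe.** The unique settled class is found by going down the priority order and admitting each student whose rank would be within her limit. This gives (U).

Call a member *tight* if her rank equals her limit. A new applicant who is not admitted changes nothing. One who is admitted displaces the highest tight member below her, if there is one, and nothing else changes. Indeed, the number of admitted students above anyone between the two rises by one. Below the displaced student, that number is restored. This gives (S).

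For (N), let $i,k\in A=K(u^{-j})$ and $k\notin K(u^{-i})$. Let $A_0$ be the class when neither $i$ nor $j$ applies. By (S), $k\in A_0$. Thus $j$ displaces $k$ from $A_0$, while $i$ does not. In particular, $j\succ k$, and $k$ is tight in $A_0$.

- Suppose that $k\succ i$. The procedure down to $k$ does not depend on $i$, so $K(u)=A+j-k$. Only the first $r(k)$ ranks change. They form complete streams that do not contain $i$.
- Suppose that $i\succ k$. Then $i$ displaces from $A_0$ a tight member $m$ with $i\succ m\succ k$. Since $j$ does not displace $m$, we have $m\succ j$. Students below $m$ have the same number of members above them in $A$ as in $A_0$. So again $K(u)=A+j-k$. Only ranks $r(m)+1,\dots,r(k)$ change, and they form complete streams after that of $i$.

In both cases the two classes are $C$-equivalent for $i$, so (N) holds. The conditions pass to subdomains.

For Steps 2 and 3, fix a safe anonymous domain.

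**Step 2: every threshold is a limit on rank.** Let $U$ be a non-trivial threshold of $i$. Let $r$ be the smallest size of a peer group outside $U$. By Theorem 2, $1\le r\le q-1$, and every $r$-set outside $U$ lies above $i$. Call these $r$-sets *bad*. Two operations preserve badness.

*Moving down.* Let $M$ be bad and $j\in M$. Let $z$ be above $i$ and below all of $M$. Then $z$ is a twin of $i$ over $M$, and $j$ repels $i$ at $M-j$. By Theorem 2(c), $M-j+z$ is bad.

*Moving up.* Let $M$ be bad with lowest member $k$, and let $j\notin M$ be above $k$. Put $X=M-k$. Choose an increasing bijection $\pi$ with $\pi(i)=k$ and $\pi(M)=X+j$. Under the threshold $\pi U$, student $j$ repels $k$ at $X$, because all sets of size $r-1$ are in $\pi U$. Since $X+k\notin U$, Lemma 4(d) shows that $X+j$ is bad.

Let $M'$ be any $r$-set above $i$. Moving down $r$ times turns a bad set into one lying entirely below $M'$. Moving up $r$ times turns that set into $M'$. So $M'$ is bad, and Theorem 2(a)–(b) gives $U=W_i(r)$.

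Let $C$ be the set of all values of $r$ that arise. By anonymity, each is available as a limit to every student.

**Step 3: tastes are indifferent between $C$-equivalent classes.** Let $A$ and $A'$ be $C$-equivalent for $i$, who is in stream $h$. We transform both into the same class by exchanges to which (N) applies.

In each exchange, the members of the current class $A$ and a newcomer $j$ have limit $q$, except as stated. All other students have limit $0$, except as stated.

*Earlier streams.* Suppose that $r=r_{h-1}\ge1$. Give the member $k$ of rank $r$ the limit $r$, and take $j\notin A$ above $k$. Then
$$K(u^{-j})=A,\qquad k\notin K(u^{-i}),\qquad K(u)=A+j-k.$$
By (N), student $i$ is indifferent to the exchange.

Choose $r$ students above everyone in $A\cup A'$, and insert them one at a time. Each insertion removes an original member. Doing this in both classes makes their first $r$ ranks identical.

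*Later complete streams.* Let $r'$ be the largest element of $C\cup\{0,q\}$ not exceeding $|A|$, and suppose that $r'>r_h$. The member $x$ of rank $r_h$ is the same in both classes. Choose a student $m$ and a set $H$ of $r'-r_h$ students such that $x\succ m$, the student $m$ is above all of $H$, and $H$ is above every member of $A\cup A'$ who is below $x$.

Take $j\in H$ not yet inserted, and let $k$ be the current member of rank $r'$. Give $m$ the limit $r_h$ and $k$ the limit $r'$.

When $i$ applies, $m$ is excluded. So $K(u^{-j})=A$ and $K(u)=A+j-k$. When $i$ is absent, $m$ is admitted, and $k$ again has $r'$ members above her. So $k\notin K(u^{-i})$, and (N) applies. Inserting all of $H$ in both classes makes ranks $r_h+1,\dots,r'$ identical.

Stream $h$ and the incomplete streams already agreed, so the two classes now coincide. Hence the domain is contained in $T^C$.

**Step 4: no stream domain contains another.** If $r\in C\setminus C'$, a taste with threshold $W_i(r)$ belongs to $T^C$ but not to $T^{C'}$.

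If $r\in C'\setminus C$, take a full class in which $i$ has rank $r$. Replace the member of rank $r+1$ by an outsider who takes the same rank. The two classes are $C'$-equivalent for $i$ but not $C$-equivalent. So some taste in $T^C$ distinguishes them, while no taste in $T^{C'}$ does.

Thus $T^C\subseteq T^{C'}$ implies $C=C'$. ∎

## References

Alcalde, J., and S. Barberà (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. *Economic Theory*.

Copland, A. (2023). School choice and class size externalities. Working paper.

Cox, N., R. Fonseca, and B. Pakzad-Hurson (2021). Do peer preferences matter in school choice market design? Theory and evidence. CEPR DP16544.

Doğan, B., and A. Erdil (2026). Matching with attributes. arXiv:2612.39028.

Dubins, L., and D. Freedman (1981). Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly*.

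Duque, E., and J. P. Torres-Martínez (2023). The strong effects of weak externalities on school choice. Working paper.

Duque-Rosas, E., J. S. Pereyra, and J. P. Torres-Martínez (2024). Local non-bossiness. arXiv:2406.01398.

Dutta, B., and J. Massó (1997). Stability of matchings when individuals have preferences over colleagues. *Journal of Economic Theory*.

Echenique, F., and M. B. Yenmez (2007). A solution to matching with preferences over colleagues. *Games and Economic Behavior*.

Farzad, B., N. Olver, and A. Vetta (2008). A priority-based model of routing. *Chicago Journal of Theoretical Computer Science*.

Gale, D., and L. Shapley (1962). College admissions and the stability of marriage. *American Mathematical Monthly*.

Hatfield, J. W., and F. Kojima (2008). Matching with contracts: Comment. *American Economic Review*.

Hatfield, J. W., S. D. Kominers, and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. *Review of Economic Studies*.

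Hatfield, J. W., and P. Milgrom (2005). Matching with contracts. *American Economic Review*.

Kominers, S. D., and T. Sönmez (2016). Matching with slot-specific priorities: Theory. *Theoretical Economics*.

Leshno, J. (2022). Stable matching with peer-dependent preferences in large markets. Working paper.

Phan, W., R. Tierney, and Y. Zhou (2024). Crowding in school choice. *American Economic Review*.

Pycia, M. (2012). Stability and preference alignment in matching and coalition formation. *Econometrica*.

Pycia, M., and M. B. Yenmez (2023). Matching with externalities. *Review of Economic Studies*.

Roth, A. E. (1982). The economics of matching: Stability and incentives. *Mathematics of Operations Research*.

Roth, A. E., and M. Sotomayor (1990). *Two-Sided Matching*. Cambridge University Press.

Siialov, G., and A. Suzdaltsev (2026). Stability in matching with negative externalities via leximin. arXiv:2612.37235.
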